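\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{parrafo}[theorem]{{\!}}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\In}{In}
\newcommand{\calo}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}

\title[Projections and Teissier singularities]{Projections, Teissier singularities and Jung's method in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jung's method starts from a finite projection of a hypersurface onto a smooth scheme, and modifies the base until the pull-back of the hypersurface is quasi-ordinary. In positive characteristic, Mourtada and Schober have proposed to carry out this method with \emph{Teissier singularities} in the place of quasi-ordinary ones.

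We prove that this is impossible in general, even if the projection may be chosen. In every characteristic $p>0$ and every dimension $d\geq2$ there is an isolated hypersurface singularity for which no choice of Weierstrass coordinates and of a regular modification of the base leads to Teissier singularities. For transversal projections there are such examples of every multiplicity $n\geq p$. The obstruction is a divisorial valuation that must appear on the modified base, and along which the projection has an inseparable residue field extension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

\begin{parrafo}\label{setting}
Let $k$ be an algebraically closed field, let $d\geq 2$, and let
$$X=\Spec(R/(f)),\qquad R=k[[x_0,x_1,\dots,x_d]],$$
be an integral hypersurface. A \emph{projection} of $X$ is a finite morphism
$$\beta:X\longrightarrow S=\Spec(k[[y_1,\dots,y_d]]),$$
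where $y_1,\dots,y_d$ are part of a regular system of parameters of $R$. It presents $X$ as the zero set of a Weierstrass polynomial over $S$. The projection is \emph{transversal} if the tangent line of the curve $y_1=\dots=y_d=0$ is not contained in the tangent cone of $X$.

A \emph{modification} of $S$ will be a proper birational morphism $W\to S$ with $W$ regular and integral. Set $X_W=X\times_SW$. The \emph{branches} of $X_W$ at a closed point $w\in W$ are defined by the irreducible factors of the Weierstrass polynomial over $\widehat\calo_{W,w}$.

In characteristic zero one can choose $W$ so that the discriminant has normal crossings. All branches are then quasi-ordinary, and each of them can be resolved by toric methods. This is the approach to resolution of singularities due to Jung (\cite{Jung}).
\end{parrafo}

\begin{parrafo}\label{question}
From now on $k$ has characteristic $p>0$. It has been known since Abhyankar's work \cite{Ab55} that a discriminant with normal crossings gives little control in this case. Mourtada and Schober introduced in \cite{MS25} a substitute for that condition. Their \emph{Teissier singularities} are defined relative to a projection, by a condition on a sequence of characteristic polyhedra. In characteristic zero the same condition characterizes quasi-ordinary singularities (\cite{MS18}). They announce that Teissier singularities lift to quasi-ordinary singularities in characteristic zero, with a simultaneous toric embedded resolution, and they propose to develop Jung's approach with this class.

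The proposal is not stated there as a formal conjecture. What it requires is a positive answer to the following question, which we put in a permissive form: the projection may be chosen, and each branch may use its own coordinates on the base.

\medskip
\noindent{\bf Question.} \emph{Given $X$, are there a projection $X\to S$ and a modification $W\to S$ so that all branches of $X_W$ are Teissier singularities?}
\end{parrafo}

\begin{parrafo}{\bf Main results}.
The answer is negative for every $p$ and every $d\geq2$. We construct:
\begin{enumerate}
\item for each $n\geq p$, an isolated singularity of multiplicity $n$ for which no transversal projection admits such a modification (Main Theorem 1, in \ref{MT1});
\item an isolated singularity for which no projection, transversal or not, admits such a modification (Main Theorem 2, in \ref{MT2}).
\end{enumerate}
An explicit example of the first kind is the surface
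\begin{equation}\label{explicit}
z^p+x^{2p-1}y+y^{2p-1}z=0.
\end{equation}
The obstruction is found on the normalization of $X_W$. So it persists if, after modifying the base, one presents the covering by another primitive element.
\end{parrafo}

\begin{parrafo}{\bf The role of the characteristic}.
Give weights $2,1,1$ to $z,x,y$ in (\ref{explicit}). The initial form is $z^p+x^{2p-1}y$. It defines a divisorial valuation on the surface, whose residue field is inseparable over that of its restriction to the base. A change of transversal projection does not affect this, because $z$ has larger weight than $x$ and $y$. On the other hand, the last term of (\ref{explicit}) forces every transversal projection to be separable. We show that a separable covering with an inseparable residue extension along a divisor is not Teissier at the general point of that divisor.

It remains to see that the divisor cannot be avoided. For surfaces, every non-trivial modification extracts it. In higher dimension this is false, and we use instead inseparable coverings which are not separably uniruled.
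\end{parrafo}

\begin{parrafo}{\bf Organization}.
Part \ref{P1} describes the obstruction. In Section \ref{sec2} we compute the normalization of a Teissier singularity, and in Section \ref{sec3} we study coverings along a divisor. The Main Theorems are stated in Section \ref{sec4}.

Part \ref{P2} contains their proofs. Section \ref{sec5} gives the valuations that cannot be avoided, Section \ref{sec6} gives a criterion in terms of the equation $f$, and Section \ref{sec7} gives the equations.
\end{parrafo}

\begin{parrafo}{\bf Related work}.
There is an example in \cite{MS25} of a polynomial with monomial discriminant which is not Teissier. It concerns one germ and one projection, with no modification of the base. Piltant studied Jung's method for surfaces in \cite{Pi}. Along a valuation, he obtains toric singularities on the covering when the extension is defectless or has degree $p$; the projection is not required to be monomial. Cutkosky showed in \cite{Cu} that a given morphism of surfaces may admit no monomialization along a valuation with defect. Here the valuation is divisorial and the projection is allowed to vary.

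That the slope of a singularity is independent of the transversal projection is a theorem of Benito and Villamayor (\cite{BV}). We need an elementary instance of this invariance, which is proved directly in Lemma \ref{valuation}. The computation in Section \ref{sec2} follows the usual arguments on overweight deformations, a notion due to Teissier (\cite{Te}). In dimension at least three we rely on theorems of Abhyankar and Koll\'ar, recalled in \ref{cited}.

Our results do not obstruct resolution of singularities. Nor do they cover finite morphisms defined by arbitrary systems of parameters of $R/(f)$, which in general do not present $X$ as a hypersurface over the base. For a use of Jung presentations in large characteristic, see \cite{PS}.
\end{parrafo}

\part{Teissier singularities and inseparable residue fields.}\label{P1}

\section{The normalization of a Teissier singularity.}\label{sec2}

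\begin{parrafo}\label{teissier}
We recall the presentation of a Teissier singularity given in \cite[Section 3]{MS25}. It is the only consequence of the definition that we use. Write $\gamma\succeq\gamma'$ for the product order on $\Q^d$, and $\gamma\succ\gamma'$ if moreover $\gamma\neq\gamma'$. Let $e_1,\dots,e_d$ be the standard basis.

Let $A$ be the ring of a Teissier singularity, of degree $n$ over its base. There are coordinates $x=(x_1,\dots,x_d)$ on the base, generators $u_1,\dots,u_g$ of the $k[[x]]$-algebra $A$ lying in its maximal ideal, non-zero vectors $v_1,\dots,v_g\in\Q^d_{\geq0}$, and a factorization $n=n_1\cdots n_g$, with the following properties. Give $x_j$ the weight $e_j$ and $u_i$ the weight $v_i$. Then
\begin{equation}\label{relations}
u_i^{n_i}=c_i\mu_i+H_i\qquad(i=1,\dots,g),
\end{equation}
where $c_i\in k^\times$, $\mu_i$ is a monomial in $x,u_1,\dots,u_{i-1}$ of weight $n_iv_i$, and $H_i$ is a series whose monomials have weights $\succ n_iv_i$. (Our $u_i$ is their $u_{i-1}$, and the next generator is included in $H_i$.)

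The binomials $u_i^{n_i}-c_i\mu_i$ define an integral toric variety. That is, $n_i$ is the order of $v_i$ modulo $\Z^d+\Z v_1+\dots+\Z v_{i-1}$.
\end{parrafo}

For a lattice $M$ with $\Z^d\subset M\subset\Q^d$, set $M_+=M\cap\Q^d_{\geq0}$. Let $k[[M_+]]$ be the completed semigroup ring, with monomials $t^\gamma$. It is a normal domain of dimension $d$.

\begin{definition}\label{toroidal}
A finite extension $B$ of a ring of power series in $d$ variables over $k$ is \emph{toroidal} if there are coordinates $x_1,\dots,x_d$ on the base, a lattice $M$ as above, and a $k$-isomorphism $B\cong k[[M_+]]$ under which each $x_j$ is a unit times $t^{e_j}$.

Let $Y\to W$ be a finite surjective morphism, with $Y$ normal and $W$ regular, and let $y\in Y$ be a closed point with residue field $k$ and image $w$. The morphism is \emph{toroidal at $y$} if $\widehat\calo_{W,w}\subset\widehat\calo_{Y,y}$ is toroidal. No divisor is prescribed, and the coordinates may depend on $y$.
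\end{definition}

\begin{proposition}\label{normalization}
The normalization of a Teissier singularity is toroidal over its base.
\end{proposition}

\begin{proof}
Let $L$ be the fraction field of $A$, and set $M=\Z^d+\sum\Z v_i$. Call a monomial $x^au^b$ \emph{standard} if $0\leq b_i<n_i$ for all $i$.

Apply (\ref{relations}) to a monomial of weight $\gamma$, for $i=g,g-1,\dots,1$ in turn. We get a non-zero constant times a standard monomial of weight $\gamma$, plus monomials of weights $\succ\gamma$. Repeat this on the latter. The process converges, since only finitely many monomials have weight in a given bounded set. In particular the $n$ standard monomials $u^b$ generate $A$ as a $k[[x]]$-module. As $A$ has rank $n$, they form a basis.

Each $\gamma\in M$ can be written uniquely as $a+\sum b_iv_i$ with $a\in\Z^d$ and $0\leq b_i<n_i$. Put $\chi^\gamma=x^au^b\in L$. The previous process gives
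\begin{equation}\label{product}
\chi^\gamma\chi^{\gamma'}=\sum_{\delta\succeq\gamma+\gamma'}c_\delta\chi^\delta,\qquad c_\delta\in k,\quad c_{\gamma+\gamma'}\neq0.
\end{equation}
Let $B_\gamma\subset L$ be the set of sums $\sum_{\delta\succeq\gamma}c_\delta\chi^\delta$. It is a free $k[[x]]$-module of rank $n$. By (\ref{product}), $B=B_0$ is a ring. It is a complete local domain, finite and birational over $A$, and its maximal ideal is generated by the $\chi^\gamma$ with $\gamma\succ0$.

We claim that $\chi^\gamma B_{\gamma'}=B_{\gamma+\gamma'}$. One inclusion follows from (\ref{product}). Conversely, if $\delta\succeq\gamma+\gamma'$, then $\chi^\delta$ is a constant times $\chi^\gamma\chi^{\delta-\gamma}$, up to terms of weights $\succ\delta$. By successive approximation $\chi^\gamma B_{\gamma'}$ is dense in $B_{\gamma+\gamma'}$. It is also closed, being a submodule of a finite $k[[x]]$-module. This proves the claim.

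It follows that $\gamma\mapsto\chi^\gamma$ induces a homomorphism $M\to L^\times/B^\times$. Since $M$ is free, this lifts to a homomorphism $\gamma\mapsto t^\gamma$ from $M$ to $L^\times$. We obtain a local homomorphism $k[[M_+]]\to B$ whose image contains generators of the maximal ideal, so it is surjective. Both rings are domains of dimension $d$, so it is an isomorphism. Hence $B$ is the normalization of $A$, and $x_j=\chi^{e_j}$ is a unit times $t^{e_j}$.
\end{proof}

\begin{remark}\label{branches}
In the setting of \ref{setting}, let $Y$ be the normalization of $X_W$, that is, the normalization of $W$ in the function field of $X$. By excellence, the normalizations of the branches of $X_W$ at $w$ are the rings $\widehat\calo_{Y,y}$, for $y$ over $w$. So if $Y\to W$ is not toroidal at some closed point, then some branch of $X_W$ is not a Teissier singularity.
\end{remark}

\section{Coverings along a divisor.}\label{sec3}

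\begin{parrafo}
In characteristic zero a normal covering is toroidal over the general point of any divisor. We show here that an inseparable residue extension prevents this, when the covering itself is separable.
\end{parrafo}

\begin{lemma}\label{smoothbranch}
Let $k[[x]]\subset B$ be toroidal, and \'etale outside a smooth divisor $u=0$. Then $k[[x]]\to B/\sqrt{uB}$ is surjective.
\end{lemma}

\begin{proof}
Take $x_1,\dots,x_d$ and $M$ as in Definition \ref{toroidal}. If $M=\Z^d$, the $x_j$ generate the maximal ideal of $B$ and the statement is clear. Assume that $M\neq\Z^d$.

The ramification index along $x_j=0$ is the index of $\Z$ in the $j$-th projection of $M$. It equals one unless $x_j=0$ is the divisor $u=0$. So, after renumbering, $(u)=(x_1)$ and $M\subset\Q\times\Z^{d-1}$. As $M$ contains $\Z^d$, it is $\frac1e\Z\times\Z^{d-1}$ for some $e$. Then $B$ is regular, with parameters $t^{e_1/e},x_2,\dots,x_d$, and $\sqrt{uB}=(t^{e_1/e})$.
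\end{proof}

\begin{proposition}\label{fierce}
Let $W$ be a regular, integral and excellent $k$-scheme of dimension $d$. Let $Y$ be its normalization in a finite separable extension of its function field. Let $D\subset Y$ be a prime divisor whose image $E\subset W$ is a $k$-variety of dimension $d-1$. Assume that $k(D)$ is not separable over $k(E)$.

Then $Y\to W$ is not toroidal at any point of $D$ over a general closed point of $E$.
\end{proposition}

\begin{proof}
The branch locus is a proper closed subset of $W$. So a general closed point $w\in E$ is a smooth point of $E$, and has a neighborhood in which the branch locus is contained in $E$.

Let $y\in D$ lie over $w$, and suppose that $Y\to W$ is toroidal at $y$. Set $B=\widehat\calo_{Y,y}$, and let $u$ be a local equation of $E$. The ring $\widehat\calo_{D,y}$ is reduced, so it is a quotient of $B/\sqrt{uB}$. By Lemma \ref{smoothbranch}, the map $\widehat\calo_{E,w}\to\widehat\calo_{D,y}$ is surjective. Thus $D\to E$ is unramified at $y$, and hence at the generic point of $D$. This contradicts the hypothesis.
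\end{proof}

\begin{parrafo}{\bf First examples}.
A modification of $\A^2$ is an isomorphism over the general point of any curve. This already gives counterexamples when the projection is fixed. They are not needed for the Main Theorems.

\smallskip
(1) The surface $z^p-x_1^{p-1}z-x_2=0$ is smooth and separable over $\A^2$. Its residue extension along $x_1=0$ is inseparable. By Proposition \ref{fierce}, no modification of $\A^2$ makes all its branches Teissier.

\smallskip
(2) The same holds for $z^p-x_1x_2z-x_2=0$. This surface is Teissier at the origin, where its polyhedron has the single vertex $(0,\frac1p)$. So the Teissier condition is not open.

\smallskip
(3) Purely inseparable projections can fail as well. Let $a\geq2$ be prime to $p$, and consider $z^{p^2}=x_2^p+x_1^a$. After a translation of $x_2$ and $z$, the germ over any point of the line $x_1=0$ is the germ over the origin. Its normalization is $B=k[[z,s]]$, with $x_1=s^p$ and $x_2=z^p-s^a$.

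If $B$ were toroidal then, as it is regular, there would be coordinates on the base each of which is a unit times a power of a regular parameter of $B$. One of these coordinates is a unit times $x_2+h(x_1)$, for some $h$ with $h(0)=0$. Write $h(s^p)=\widetilde h(s)^p$. Then $x_2+h(x_1)=(z+\widetilde h(s))^p-s^a$, which is irreducible and of order at least two in $B$. This is a contradiction.
\end{parrafo}

\section{Statement of the Main Theorems.}\label{sec4}

\begin{parrafo}
The first two examples are smooth along the bad divisor, and the difficulty disappears with a better projection. The following theorems give singularities for which it does not.

Say that a projection $X\to S$ is \emph{obstructed} if, for every modification $W\to S$, the normalization of $X_W$ has a closed point at which it is not toroidal over $W$. By Remark \ref{branches}, every $X_W$ then has a branch which is not a Teissier singularity.
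\end{parrafo}

\begin{theorem}[\bf Main Theorem 1]\label{MT1}
Let $k$ be algebraically closed of characteristic $p>0$, let $d\geq2$, and let $n\geq p$. There is an isolated hypersurface singularity over $k$, of dimension $d$ and multiplicity $n$, all of whose transversal projections are obstructed.
\end{theorem}

\begin{theorem}[\bf Main Theorem 2]\label{MT2}
Let $k$ be algebraically closed of characteristic $p>0$, and let $d\geq2$. There is an isolated hypersurface singularity over $k$, of dimension $d$ and multiplicity $(d+1)p$, all of whose projections are obstructed. In particular, the Question in {\rm\ref{question}} has a negative answer.
\end{theorem}

In both cases the equation is a polynomial, and arbitrary formal projections are allowed.

\begin{remark}
The bound $n\geq p$ in Main Theorem 1 is optimal whenever the discriminant can be given normal crossings by a modification. This is so for $d\leq3$, by \cite{CJS}. Indeed, a transversal projection has degree $n$. If $n<p$, the Galois closure of each branch has degree dividing $n!$, hence prime to $p$. By Abhyankar's lemma, the normalization of the branch is the ring of invariants of a group of diagonal automorphisms of $k[[x_1^{1/e},\dots,x_d^{1/e}]]$, with $e$ prime to $p$. Such a ring is toroidal.
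\end{remark}

\part{Proofs of the Main Theorems.}\label{P2}

\section{Divisors that cannot be avoided.}\label{sec5}

\begin{parrafo}\label{cited}
A $k$-variety $D$, or its function field, is \emph{separably uniruled} if there is a dominant and generically \'etale rational map $T\times\PP^1\dashrightarrow D$, for some variety $T$. We use two known results.

\smallskip
\noindent{\bf (A)} (Abhyankar, \cite[Proposition 3]{Ab56}). Let $\calo$ be a regular local ring of dimension $r\geq2$. Consider a valuation of its fraction field that dominates $\calo$, with residual transcendence degree $r-1$. Then its residue field is purely transcendental, of positive degree, over a finitely generated extension of the residue field of $\calo$.

\smallskip
\noindent{\bf (K)} (Koll\'ar, \cite[Theorem V.5.11]{Ko}). Let $V$ be a smooth projective $k$-variety of dimension at least three, and let $\mathcal L$ be a line bundle. Assume that $\mathcal L^p\otimes\omega_V$ is ample, and that $H^0(V,\mathcal L^p)\to\mathcal L^p\otimes\calo_V/\mathfrak m_v^4$ is onto at every closed point $v$. Then the covering of $V$ obtained by taking the $p$-th root of a general section of $\mathcal L^p$ is not separably uniruled.

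\smallskip
Given a form $F\in k[x_1,\dots,x_d]$ of degree $mp$ which is not a $p$-th power, set
$$\kappa_F=k(\PP^{d-1})\big((F/x_1^{mp})^{1/p}\big).$$
This is an inseparable extension of $k(\PP^{d-1})$ of degree $p$.
\end{parrafo}

\begin{lemma}\label{form}
For each $d\geq2$ there are an integer $m\geq2$ and a form $F\in k[x_1,\dots,x_d]$ of degree $mp$, which is not a $p$-th power, so that:
\begin{enumerate}
\item[(i)] all first partial derivatives of $F$ vanish at $(1,\dots,1)$;
\item[(ii)] if $d\geq3$, then $\kappa_F$ is not separably uniruled.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $m\geq d+1$ and $F$ general. For $d\geq4$, (ii) follows from (K) applied to $\PP^{d-1}$ and $\calo(m)$.

Let $d=3$. Sections of $\calo(mp)$ have arbitrary $2$-jets at each point of $\PP^2$. In two variables the Hessian determinant is a non-zero polynomial in the $2$-jet, also if $p=2$. A dimension count shows that all critical points of $F$ are non-degenerate. So the covering $z^p=F$ of $\PP^2$ has only singularities of the form $z^p=uv$, which are rational double points. Its dualizing sheaf is the pull-back of $\calo((p-1)m-3)$. Hence its minimal resolution has a non-zero regular $2$-form. A generically \'etale rational map from $T\times\PP^1$, with $T$ a smooth projective curve, would give such a form on $T\times\PP^1$, which has none. This proves (ii).

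As $p$ divides $\deg F$, Euler's relation reads $\sum x_j\,\partial F/\partial x_j=0$. If the $d$ partial derivatives had no common zero in $\PP^{d-1}$, they would be a regular sequence of forms of degree $mp-1>1$. Such a sequence has no non-zero syzygy with linear coefficients. So there is a common zero, and a linear change of variables gives (i).
\end{proof}

\begin{proposition}\label{ruled}
Let $Y$ be a normal integral scheme of dimension $d$, proper over $S=\Spec(k[[y_1,\dots,y_d]])$. Assume that its completed local ring at each closed point is of the form $k[[M_+]]$. Let $\xi$ be a discrete valuation of its function field that dominates $k[[y]]$, and whose residue field $\kappa$ has transcendence degree $d-1$ over $k$.

If the center of $\xi$ on $Y$ has dimension less than $d-1$, then $\kappa$ is separably uniruled.
\end{proposition}

\begin{proof}
Let $Z$ be the center. It is a proper $k$-variety. Choose functions whose residues form a transcendence basis of $\kappa$, and normalize the closure of their graph. This gives a proper birational morphism $Y'\to Y$, with $Y'$ normal, on which the center of $\xi$ is a prime divisor $D$. Thus $k(D)=\kappa$.

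\smallskip
\emph{Step 1: passing to the completion.} Let $y$ be a smooth closed point of $Z$. Set $B=\widehat\calo_{Y,y}$, and let $\Lambda$ be the fraction field of $\widehat\calo_{Z,y}$. By excellence, $\Lambda$ is separable over $k(Z)$ and $Y'\times_Y\Spec B$ is normal. This scheme is birational to $\Spec B$.

Let $\Delta$ be an irreducible component of $D\times_Z\Spec\Lambda$. By flatness, its generic point has codimension one in $Y'\times_Y\Spec B$. It defines a divisorial valuation $\widehat\xi$ of the fraction field of $B$, with residue field $\Lambda(\Delta)$. This field is a localization of $\kappa\otimes_{k(Z)}\Lambda$. So it is separable over $\kappa$, and it is generated by $\kappa$ and $\Lambda$. Its transcendence degree over $\Lambda$ is $d-1-\dim Z>0$.

\smallskip
\emph{Step 2: $\Delta$ is ruled over $\Lambda$.} Write $B=k[[M_+]]$. Let $\widetilde U\to U=\Spec k[M_+]$ be a toric resolution. Then $\widetilde U_B=\widetilde U\times_U\Spec B$ is regular, and it is proper and birational over $\Spec B$. Let $q$ be the center of $\widehat\xi$ on $\widetilde U_B$. Its residue field contains $\Lambda$.

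Suppose that $q$ has codimension $r\geq2$. By the dimension formula, $\Lambda(\Delta)$ has transcendence degree $r-1$ over the residue field of $q$. So (A) applies.

Suppose that $q$ has codimension one. Its residue field is then $\Lambda(\Delta)$, which is transcendental over $\Lambda$. So the image of $q$ in $\widetilde U$ lies in the exceptional locus. By flatness it is the generic point of an exceptional toric divisor $G$, and $q$ is a generic point of the fiber over it. Let $G'\subset U$ be the image of $G$. The map $G\to G'$ restricts to a quotient of tori whose kernel is a torus of positive dimension, so $k(G)$ is purely transcendental over $k(G')$. Hence $\Lambda(\Delta)$, the fraction field of $k(G)\otimes_{k(G')}\Lambda$, is purely transcendental over $\Lambda$.

\smallskip
\emph{Step 3: descent.} The component $\Delta$ and its ruling are defined over a finitely generated extension $\Lambda_0\subset\Lambda$ of $k(Z)$. So, inside $\Lambda(\Delta)$,
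$$\kappa\Lambda_0=K_1(\tau),$$
where $K_1\supset\Lambda_0$ is finitely generated over $k$ and $\tau$ is transcendental over $K_1$. This field is separable over $\kappa$. The derivation $\partial/\partial\tau$ does not vanish on $\kappa$, since $\kappa$ and $K_1$ generate $K_1(\tau)$.

Let $T_1$ be a smooth variety with function field $K_1$. We have a rational map $T_1\times\PP^1\dashrightarrow D$ whose differential at a general point is surjective, and is non-zero in the direction of $\PP^1$. Choose a smooth subvariety $T\subset T_1$ of dimension $d-2$ through the corresponding point of $T_1$, with general tangent space. Then $T\times\PP^1\dashrightarrow D$ is generically \'etale.
\end{proof}

\section{A criterion independent of the projection.}\label{sec6}

\begin{parrafo}\label{hyp}
Let $f\in R=k[[x_0,\dots,x_d]]$ define an isolated singularity $X$. As $d\geq2$, $X$ is normal, and so it is integral. Fix $m\geq2$. Give weight $m$ to $x_0$ and weight one to $x_1,\dots,x_d$, and write $\In(h)$ for the part of lowest weight of $h\in R$. Write $\partial_j=\partial/\partial x_j$. Consider the conditions:
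\begin{enumerate}
\item[(a)] $\In(f)=(x_0^p+F)\,Q$, where $F\in k[x_1,\dots,x_d]$ is a form of degree $mp$ which is not a $p$-th power, and $x_0^p+F$ does not divide $Q$.
\item[(b)] $\partial_0f\notin(f,\partial_1f,\dots,\partial_df)$.
\item[(c)] If $d=2$, the tangent cone of $X$ is not reduced. If $d\geq3$, the field $\kappa_F$ is not separably uniruled.
\end{enumerate}
Say that a projection, given by $y_1,\dots,y_d$, is \emph{complementary to $x_0$} if $x_0,y_1,\dots,y_d$ is a regular system of parameters of $R$.
\end{parrafo}

\begin{lemma}\label{valuation}
Assume {\rm(a)}. There is a discrete valuation $\xi$ of the function field of $X$, with residue field $\kappa_F$, which has the following property. For every projection complementary to $x_0$, the restriction of $\xi$ to $k[[y]]$ is the order at the maximal ideal, and the residue extension is $k(\PP^{d-1})\subset\kappa_F$.
\end{lemma}

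\begin{proof}
Set $x_1=t$, $x_0=t^mz$, and $x_j=tx_j'$ for $j\geq2$. Let
$$R'=R\otimes_{k[x_0,\dots,x_d]}k[t,z,x_2',\dots,x_d'].$$
By flatness, $t$ is not a zero divisor in $R'$. Moreover $R'[1/t]=R[1/t]$ and $R'/(t)=k[z,x']$. Write $f=t^ef'$, where $e$ is the weight of $\In(f)$. Then
$$f'\equiv\big(z^p+F(1,x')\big)\,Q(z,1,x')\pmod t.$$
The first factor is irreducible and does not divide the second. So the localization of $R'/(f')$ at the prime $(t,z^p+F(1,x'))$ has dimension one, and its maximal ideal is generated by $t$. It is a discrete valuation ring of the function field of $X$, with residue field $\kappa_F$. Let $\xi$ be its valuation. If $\In(h)$ is not divisible by $x_0^p+F$, then $\xi(h)$ is the weight of $\In(h)$.

Fix a projection complementary to $x_0$. Since $m\geq2$, the initial forms $\ell_j=\In(y_j)$ are independent linear forms in $x_1,\dots,x_d$. Let $h\in k[[y]]$ have order $r$ and leading form $h_r$. Then $\In(h)=h_r(\ell_1,\dots,\ell_d)$ does not involve $x_0$, so $\xi(h)=r$. The residue field of the restriction of $\xi$ consists of the quotients of forms of equal degree in $\ell_1,\dots,\ell_d$. This is $k(x')=k(\PP^{d-1})$.
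\end{proof}

\begin{lemma}\label{separable}
Assume {\rm(b)}. Then every projection complementary to $x_0$ is separable.
\end{lemma}

\begin{proof}
Let $\partial$ be the partial derivative with respect to $x_0$ in the coordinates $x_0,y_1,\dots,y_d$. Then $\partial=\partial_0+\sum_{j\geq1}b_j\partial_j$ with $b_j\in R$. The function field of $X$ is generated over that of $S$ by $x_0$, whose minimal polynomial is a unit of $R$ times $f$. If this polynomial were inseparable we would have $\partial f\in(f)$, contrary to (b).
\end{proof}

\begin{theorem}\label{criterion}
Assume {\rm(a)}, {\rm(b)} and {\rm(c)}. Then every projection of $X$ complementary to $x_0$ is obstructed.
\end{theorem}

\begin{proof}
Fix such a projection and a modification $W\to S$, and let $Y$ be the normalization of $X_W$. Suppose that $Y\to W$ is toroidal at all closed points. Let $\xi$ be the valuation of Lemma \ref{valuation}. We claim that its center $D$ on $Y$ has dimension $d-1$.

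For $d\geq3$ this follows from (c) and Proposition \ref{ruled}.

Let $d=2$. Then $W\to S$ is a composition of blow-ups of closed points (\cite[Theorem 4.1]{Li}). Suppose that $W=S$. Then $Y=X$, so $X$ is a normal toric surface singularity of embedding dimension at most three. Such a singularity is smooth or has an equation $uv=w^r$ with $r\geq2$. In either case its tangent cone is reduced, contrary to (c). So $W$ dominates the blow-up of the closed point of $S$. By Lemma \ref{valuation} the center of $\xi$ on $W$ is a curve, and the claim follows.

Now $D$ and its image $E\subset W$ are prime divisors on normal schemes. They lie over the closed point of $S$, so they are $k$-varieties. The local rings at their generic points are the valuation rings of $\xi$ and of its restriction. By Lemma \ref{valuation}, $k(D)$ is inseparable over $k(E)$. By Lemma \ref{separable}, $Y\to W$ is separable. Proposition \ref{fierce} then gives a closed point of $D$ at which $Y\to W$ is not toroidal, a contradiction.
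\end{proof}

\begin{remark}
The theorem applies to (\ref{explicit}), with $x_0=z$ and $m=2$. The vanishing of $\partial f/\partial z$, $\partial f/\partial y$ and $f$ gives successively $y=0$, $x=0$ and $z=0$, so the singularity is isolated. Condition (a) holds with $F=x^{2p-1}y$ and $Q=1$. On the $y$-axis, $f$, $\partial f/\partial x$ and $\partial f/\partial y$ vanish while $\partial f/\partial z=y^{2p-1}$ does not, which gives (b). The tangent cone is $z^p=0$. This gives (c), and shows that the transversal projections are those complementary to $z$.
\end{remark}

\section{Construction of the singularities.}\label{sec7}

\begin{parrafo}\label{construction}
Fix $m$ and $F$ as in Lemma \ref{form}. For $i=0,\dots,d$ set
$$P_i=x_i^p+F(x_0,\dots,\widehat{x_i},\dots,x_d),$$
where the variable $x_i$ is omitted from $F$. We treat two cases together:
\begin{enumerate}
\item[(1)] $I=\{0\}$ and $P=x_0^{n-p}P_0$, for a given $n\geq p$;
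\item[(2)] $I=\{0,\dots,d\}$ and $P=P_0P_1\cdots P_d$.
\end{enumerate}
Choose $r\geq2$ so that $N=dr+1$ exceeds $m\deg P$. Set
\begin{equation}\label{equation}
f=P+g+h,\qquad g=\sum_{i\in I}x_i\prod_{j\neq i}x_j^r,
\end{equation}
where $h\in R$ has order at least $N+1$. Note that $g$ is a form of degree $N$.
\end{parrafo}

\begin{lemma}\label{isolated}
There is a polynomial $h$ for which {\rm(\ref{equation})} has an isolated singularity at the origin.
\end{lemma}

\begin{proof}
Let $h$ vary in the space spanned by the monomials of degrees $N+1$ and $N+2$. At a point of $\A^{d+1}$ where $x_j\neq0$, the $1$-jets of $x_j^{N+1}$ and of $x_j^{N+1}x_l$, for $l=0,\dots,d$, span all $1$-jets. So a singularity at that point imposes $d+2$ independent affine conditions on $h$. The point varies in a space of dimension $d+1$. Hence, for general $h$, the hypersurface is smooth away from the origin.
\end{proof}

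\begin{lemma}\label{check}
Let $f$ be as in {\rm(\ref{equation})}, with an isolated singularity. For each $i\in I$, conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of {\rm\ref{hyp}} hold with $x_i$ in the role of $x_0$.
\end{lemma}

\begin{proof}
Give weight $m$ to $x_i$ and weight one to the other variables.

(a) Since $N>m\deg P$, we have $\In(f)=\In(P)$. In case (1) this is $x_0^{n-p}P_0$. In case (2) it is $P_i\prod_{j\neq i}x_j^p$.

(b) Choose $c\in k$ with $c^p=-F(1,\dots,1)$, and consider the arc
$$x_i=cs^m,\qquad x_j=s\quad(j\neq i).$$
By Lemma \ref{form} (i), $P_i$ and all its first partial derivatives vanish on this arc. As $P_i$ divides $P$, the same is true of $P$.

The tangent vector $a$ of the arc has $i$-th coordinate zero and all other coordinates equal to one. Every summand of $g$ other than the $i$-th is divisible by $x_i^2$. So $\partial_ig(a)=1$, and $\partial_jg(a)=0$ for $j\neq i$. Along the arc, therefore,
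$$f\equiv0,\qquad\partial_jf\equiv0\quad(j\neq i),\qquad\partial_if\equiv s^{N-1}\pmod{s^N}.$$
This proves (b).

(c) The tangent cone is defined by $x_0^n$ in case (1), and by $(x_0\cdots x_d)^p$ in case (2). It is not reduced. For $d\geq3$, use Lemma \ref{form} (ii).
\end{proof}

\begin{proof}[Proof of Main Theorem 1]
Take $f$ as in case (1), with $h$ given by Lemma \ref{isolated}. The tangent cone is $x_0^n=0$. So the multiplicity is $n$, and every transversal projection is complementary to $x_0$. By Lemma \ref{check} and Theorem \ref{criterion}, every such projection is obstructed.
\end{proof}

\begin{proof}[Proof of Main Theorem 2]
Take $f$ as in case (2), with $h$ given by Lemma \ref{isolated}. The multiplicity is $(d+1)p$. Let $y_1,\dots,y_d$ define a projection. Their linear parts span a hyperplane of the cotangent space, and some $x_i$ lies outside this hyperplane. The projection is then complementary to $x_i$. By Lemma \ref{check} and Theorem \ref{criterion}, it is obstructed.
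\end{proof}

\begin{remark}
The term $h$ was used only to make the singularity isolated. So the conclusions of the Main Theorems hold for every isolated singularity whose equation has $N$-jet $P+g$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ab55} S. S. Abhyankar, \emph{On the ramification of algebraic functions}, Amer. J. Math. 77 (1955), 575--592.

\bibitem{Ab56} S. S. Abhyankar, \emph{On the valuations centered in a local domain}, Amer. J. Math. 78 (1956), 321--348.

\bibitem{BV} A. Benito and O. Villamayor, \emph{Monoidal transforms and invariants of singularities in positive characteristic}, arXiv:1004.1803.

\bibitem{CJS} V. Cossart, U. Jannsen and S. Saito, \emph{Canonical embedded and non-embedded resolution of singularities for excellent two-dimensional schemes}, arXiv:0905.2191.

\bibitem{Cu} S. D. Cutkosky, \emph{Counterexamples to local monomialization in positive characteristic}, arXiv:1404.7459.

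\bibitem{Jung} H. W. E. Jung, \emph{Darstellung der Funktionen eines algebraischen K\"orpers zweier unabh\"angigen Ver\"anderlichen $x,y$ in der Umgebung einer Stelle $x=a$, $y=b$}, J. Reine Angew. Math. 133 (1908), 289--314.

\bibitem{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergebnisse der Mathematik und ihrer Grenzgebiete 32, Springer, 1996.

\bibitem{Li} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969), 195--279.

\bibitem{MS18} H. Mourtada and B. Schober, \emph{A polyhedral characterization of quasi-ordinary singularities}, Mosc. Math. J. 18 (2018), 755--785.

\bibitem{MS25} H. Mourtada and B. Schober, \emph{Teissier singularities}, arXiv:2502.01239.

\bibitem{PS} A. Perry and S. Schreieder, \emph{Resolution of singularities in large characteristic}, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

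\bibitem{Pi} O. Piltant, \emph{On the Jung method in positive characteristic}, Ann. Inst. Fourier 53 (2003), 1237--1258.

\bibitem{Te} B. Teissier, \emph{Overweight deformations of affine toric varieties and local uniformization}, in: Valuation Theory in Interaction, EMS Series of Congress Reports, 2014, 474--565.

\end{thebibliography}

\end{document}
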